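\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\title{Reversible coagulation-fragmentation processes:\\ mixing time and cutoff in the expansive case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Mathematics Subject Classification: Primary 60J27; secondary 60K35, 82C22, 60C05.

\noindent Keywords and phrases: Coagulation-fragmentation processes, Cutoff, Entropy production, Distributions on the set of partitions.

\begin{abstract}
We study the approach to equilibrium of reversible coagulation-fragmentation processes (CFP's) on the partitions of $N$. The parameter function satisfies $a_k\asymp k^{p-1}$, $p>0$, and the coagulation rate is bounded above and below. We show that the mixing time is of order $N^{-p/(p+1)}\log N$. If singletons are the slowest groups to coagulate, as they are for the constant rate, we prove cutoff in total variation and find its location. Two competing mechanisms determine the location, and each of them prevails for some values of $p$.
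\end{abstract}

\section{Summary.}

This paper determines how long a reversible CFP takes to reach its steady state. Let $n\asymp N^{p/(p+1)}$ be the typical number of groups at equilibrium. The main result, Theorem \ref{main}, says that the mixing time is of order $n^{-1}\log n$. If no group coagulates more slowly than a singleton, the distance to equilibrium from the worst initial state falls abruptly from $1$ to $0$ at the time
\[
t_N=\frac{\log n}{n\,\min(2\lambda,\chi_*)} .
\]
Here $n\lambda$ is the spectral gap of the linearized kinetic equation, and $n\chi_*$ is the smallest equilibrium coagulation rate of a group. No regularity of the rates is needed beyond two-sided bounds.

Section 2 defines the processes and the constants $\lambda,\chi_*$.

In Section 3 we combine Khintchine's representation of the invariant measure with a random thinning of the groups. This expresses the entropy of an arbitrary distribution through conditional mean numbers of groups.

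Section 4 shows that the process quickly disposes of very large groups and of an excessive number of groups.

In Section 5 we prove an entropy inequality for mean numbers of groups. In Section 6 we transfer it, with no loss in the constant, to distributions on partitions.

Section 7 contains the cutoff theorem. Section 8 gives examples and a comparison with earlier work.

\section{Reversible CFP's and their linearization: Definitions.}

A configuration is a finitely supported sequence $\eta=(\eta_1,\eta_2,\dots)$, where $\eta_k$ is the number of groups of size $k$. Its mass is $|\eta|=\sum k\eta_k$ and its number of groups is $\nu=\sum\eta_k$. We write $e_k$ for a single group of size $k$, and $\Omega_N=\{\eta:|\eta|=N\}$.

Let $a_k>0$ and $\psi(i,j)=\psi(j,i)>0$. The CFP is the Markov chain on $\Omega_N$ in which
\begin{itemize}
\item each unordered pair of groups, of sizes $i$ and $j$, merges at rate $\psi(i,j)$;
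\item for each $1\le i<k$, each group of size $k$ splits into $(i,k-i)$ at rate $\frac12\psi(i,k-i)a_ia_{k-i}/a_k$.
\end{itemize}
It is reversible with respect to $\mu(\eta)=\mu_N(\eta)\propto\prod_k a_k^{\eta_k}/\eta_k!$. Every reversible CFP with positive binary rates has this form \cite{dgg}. (In \cite{eg}, $\psi(i,i)$ denotes half of our rate.) Let $d_N(t)$ be the total variation distance between the law at time $t$ and $\mu$, maximized over the initial state.

\medskip\noindent{\bf A historical remark.} The measure $\mu_N$ is well understood in the expansive case $p>0$. Erlihson and Granovsky \cite{eg} proved local and central limit theorems for $\nu$ when $a_k=qk^{p-1}$, and Panagiotou and Ramzews \cite{pr} extended them to regularly varying $a$. Much less is known about the time evolution. Granovsky and Erlihson \cite{ge} singled out the CFP's for which $\nu$ is itself a birth and death process, and discussed their spectral gaps. We know of no earlier determination of the mixing time for $p>0$.

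\medskip
Throughout, we assume that
\begin{equation}\label{ass}
c_1k^{p-1}\le a_k\le c_2k^{p-1},\qquad c_1\le\psi(i,j)\le c_2,\qquad p,c_1>0,
\end{equation}
and that $N$ is large. The letters $c,C$ denote positive constants that do not depend on $N$.

Choose Khintchine's free parameter $\delta$ from the equation $\sum_k ka_ke^{-\delta k}=N$, and put
\[
n=\sum_k a_ke^{-\delta k},\qquad \pi_k=\frac{a_ke^{-\delta k}}n,\qquad x_k=\delta k,\qquad w_{ij}=\tfrac12\psi(i,j)\pi_i\pi_j .
\]
Then $\delta\asymp N^{-1/(p+1)}$, $n\asymp\delta^{-p}\asymp\delta N$ and $\pi_k\asymp\delta x_k^{p-1}e^{-x_k}$.

\emph{Except in statements about $d_N$, all rates are divided by $n$.} The resulting generator is denoted $L$. On this scale, the equilibrium rates at which a group of size $k$ merges and splits are
\[
\chi_k=\sum_j\psi(k,j)\pi_j\asymp1,\qquad \phi_k=\frac1{\pi_k}\sum_{i+j=k}w_{ij}\asymp x_k^p\quad(k\ge2).
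\]
A split $(i,j)$ of $k$ is \emph{balanced} if $k/3\le i\le 2k/3$. Balanced splits carry at least a fixed fraction of $\phi_k$.

Norms and scalar products refer to $L^2(\pi)$. For a sequence $h$, let $b_{ij}=h_{i+j}-h_i-h_j$ and
\[
\cL h(k)=\sum_j\psi(k,j)\pi_jb_{kj}-\frac1{\pi_k}\sum_{i+j=k}w_{ij}b_{ij},\qquad \cQ(h)=\sum_{i,j}w_{ij}b_{ij}^2 .
\]
Thus $-\cL$ is the symmetric operator with quadratic form $\cQ$, and $\cL x=0$. Define
\begin{equation}\label{lam}
\lambda=\inf\{\cQ(h):\|h\|=1,\ \langle h,x\rangle=0\},\qquad \chi_*=\inf_k\chi_k,\qquad \kappa=\min(2\lambda,\chi_*).
\end{equation}

\begin{lemma}\label{dom}
For $R,\eps>0$ there is $C$ such that, whenever $x_k\le R$ and $0\le g_i\le1+x_i^2$ for all $i$,
\[
\sum_j\pi_jg_{k+j}+\sum_{i+j=k}\frac{\pi_i\pi_j}{\pi_k}\,g_i\le\eps+C\sum_i\pi_ig_i .
\]
\end{lemma}
\begin{proof}
For small $\tau$, the terms with $x_j\notin[\tau,1/\tau]$ contribute at most $\eps$. (In the second sum they contribute $O(\tau^p)$, as one sees by treating $x_k\ge2\tau$ and $x_k<2\tau$ separately.) In the remaining terms, $\pi_j\le C\pi_{k+j}$ and $\pi_j\le C\pi_k$ respectively.
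\end{proof}

\begin{lemma}\label{gap}
We have $\sum_k\pi_kx_k^ph_k^2\le C(\cQ(h)+\|h\|^2)$, and $\lambda\asymp1$.
\end{lemma}
\begin{proof}
The first claim follows by summing $h_{i+j}^2\le3(b_{ij}^2+h_i^2+h_j^2)$ against $w_{ij}$. The projection of $h\equiv1$ onto $x^\perp$ shows that $\lambda\le C$.

Suppose that $\|h\|=1$, $h\perp x$ and $\cQ(h)\to0$ along a sequence $N\to\infty$. Fix a nonzero Lipschitz function $\varphi\ge0$ with compact support in $(0,\infty)$, and put
\[
\bar h(y)=\sum_l\big(\varphi(x_l-y)-\varphi(x_l)\big)h_l\Big/\sum_l\varphi(x_l).
\]
Then $\bar h(x_i)-h_i$ is an average of the $b_{ij}$ with weights at most $C\pi_j$. Hence $\|h-\bar h\|^2\le C\cQ(h)\to0$. The functions $\bar h$ are uniformly bounded and Lipschitz on bounded subsets of $[0,\infty)$, so a subsequence converges locally uniformly. Since $\cQ(h)\to0$, the limit is additive, and so equals $\alpha y$ for some $\alpha$. The first claim controls the tail of $h$, so $\|h-\alpha x\|\to0$. This contradicts $\|h-\alpha x\|\ge1$.
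\end{proof}

\section{A Khintchine type representation of the entropy.}

Let $\Pi_s$ be the law of independent variables $\eta_k\sim Po(sn\pi_k)$. Write $\Pi=\Pi_1$ and $P_s(m)=\Pi_s(|\eta|=m)$. Then $\mu=\Pi(\,\cdot\mid\Omega_N)$. A constant $\gamma\in(0,1/10]$ will be specified in Section 6.

\begin{lemma}[Local limit theorem]\label{llt}
Let $\pi'_k\ge0$ satisfy $\sum\pi'_k(x_k^2+x_k^3)\le C$, and $\pi_k'\ge c\delta$ for $1\le x_k\le2$. Let $K\ge n^\gamma$, and let $Y$ be the mass of a Poisson configuration with means $K\pi_k'$. If $m=\E Y$ is an integer, then
\[
\PP(Y=m)\asymp\frac{\delta}{\sqrt K},\qquad\Big|\frac{\PP(Y=m-k)}{\PP(Y=m)}-1\Big|\le\frac{C(1+x_k^2)}K,\quad k\ge1 .
\]
\end{lemma}
\begin{proof}
The characteristic function of $Y-m$ is $e^{-V+i\omega}$, where $V=K\sum\pi'_k(1-\cos kt)$ and $\omega=K\sum\pi_k'(\sin kt-kt)$. On the period centered at $0$,
\[
cK\min(1,t^2/\delta^2)\le V\le CKt^2/\delta^2,\qquad|\omega|\le CK|t/\delta|^3 .
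\]
The lower bound comes from the terms with $1\le x_k\le2$. Now $\PP(Y=m-k)$ is the mean of $e^{-V}\cos(\omega+kt)$ over the period. The range $|t|>\delta$ is negligible, since $K\ge n^\gamma$. On $|t|\le\delta$ use $1-\cos\omega\le\omega^2$ for the first claim, and $|\cos(\omega+kt)-\cos\omega|\le|kt|(|\omega|+|kt|)$ for the second.
\end{proof}

In particular $\mu\le n^C\Pi$. For $y,z\ge0$ put
\[
\Phi(y|z)=y\log\frac yz-y+z,\qquad\Phi(y)=\Phi(y|1),\qquad\Psi(y,z)=(y-z)\log\frac yz ,
\]
with the usual conventions at $0$. Both $\Phi(y|z)$ and $\Psi(y,z)$ are convex, homogeneous of degree one, and at least $(\sqrt y-\sqrt z)^2$. Also $\Phi(y)\le C(1+\log^+y)(\sqrt y-1)^2$.

Let $\rho$ be a strictly positive distribution on $\Omega_N$, and let $F=d\rho/d\Pi$, which vanishes off $\Omega_N$. The relative entropy $H=H(\rho|\mu)$ satisfies $H(\rho|\Pi)\le H+C\log n$. Along the process, $H$ decreases at the rate
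\begin{equation}\label{I}
I=n\sum_{i,j}w_{ij}\,\E_\Pi\,\Psi\big(F(\eta+e_i+e_j),F(\eta+e_{i+j})\big).
\end{equation}
This follows from the identity $\E_\Pi[\eta_k\varphi(\eta)]=n\pi_k\E_\Pi\varphi(\eta+e_k)$.

Draw $\eta$ from $\rho$ and reveal each group independently with probability $s<1$. Let $\zeta$ be the revealed part and $\xi$ the hidden part. Put $u=1-s$ and $K=un$. The law $\rho^s$ of $\zeta$ has density $F_s(\zeta)=\E_{\Pi_u}F(\zeta+\cdot)$ with respect to $\Pi_s$. Given $\zeta$, the law of $\xi$ is $\rho_\zeta=F(\zeta+\cdot)\Pi_u/F_s(\zeta)$. Define
\[
f_k=\frac{F_s(\zeta+e_k)}{F_s(\zeta)},\qquad f_{ij}=\frac{F_s(\zeta+e_i+e_j)}{F_s(\zeta)},\qquad\text{so that}\quad\E(\xi_k\mid\zeta)=K\pi_kf_k .
\]
When $\rho$ is replaced by $\mu$, the law $\rho_\zeta$ becomes $\mu_\zeta=\Pi_u(\,\cdot\mid|\xi|=m)$ with $m=N-|\zeta|$, and $f_k$ becomes $g_k=P_u(m-k)/P_u(m)$. Below, $\E$ averages over $\zeta\sim\rho^s$.

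\begin{lemma}\label{rep}
Let $J(s)=\E\sum_k\pi_k\Phi(f_k)$. Then
\begin{gather}
\frac d{ds}H(\rho^s|\mu^s)=n\,\E\sum_k\pi_k\Phi(f_k|g_k),\label{r1}\\
J'(s)=n\,\E\sum_{i,j}\pi_i\pi_j\Phi(f_{ij}|f_if_j),\qquad J(s)\le\frac{H(\rho|\Pi)}K,\qquad H(\rho^s|\Pi_s)\le sH(\rho|\Pi),\label{r2}\\
I\ge n\,\E\sum_{i,j}w_{ij}\Psi(f_{ij},f_{i+j}),\label{r3}\\
K\sum_k\pi_k\Phi(f_k)\le\log\max F-\log F_s(\zeta).\label{r4}
\end{gather}
\end{lemma}
\begin{proof}
Let $\Delta\varphi=n\sum_k\pi_k(\varphi(\cdot+e_k)-\varphi)$. Then $\frac d{ds}\E_{\Pi_s}\varphi=\E_{\Pi_s}\Delta\varphi$ and $\partial_sF_s=-\Delta F_s$. For a second function $G$ with $G_s>0$ wherever $F_s>0$, differentiation gives
\[
\frac d{ds}\E_{\Pi_s}F_s\log\frac{F_s}{G_s}=n\sum_k\pi_k\E_{\Pi_s}\Phi\Big(F_s(\cdot+e_k)\,\Big|\,F_s\frac{G_s(\cdot+e_k)}{G_s}\Big).
\]
The choice $G=d\mu/d\Pi$ gives \eqref{r1}. The pair $(F(\cdot+e_j),F)$ in place of $(F,G)$ gives the formula for $J'$, so $J$ is nondecreasing. The choice $G=1$ gives $n\int_0^sJ=H(\rho^s|\Pi_s)\le H(\rho|\Pi)$, and the rest of \eqref{r2} follows.

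The bound \eqref{r3} is Jensen's inequality applied to \eqref{I}. Finally, $H(\rho_\zeta|\Pi_u)$ is at most the right side of \eqref{r4}. It is at least the left side, by the variational formula for entropy with the test function $\sum\xi_k\log f_k$.
\end{proof}

\section{Bounds on the number and the sizes of groups.}

Let $M_q=n^{-1}\sum\eta_kx_k^q$, so that $M_1\asymp1$. Let $x_{\max}$ be the largest $x_k$ with $\eta_k>0$.

\begin{lemma}\label{tame}
{\rm(a)} From any initial state, $\E(M_0+M_{20})\le C$ at time $2$.

{\rm(b)} For each $M_*$ there are constants $A,M,\theta>0$ and a time $T_N=O((\log n)^{(1-p)_+})$ with the following property. If initially $M_0+M_{20}\le M_*$, then at each time $t\in[T_N,\log^2n]$, with probability at least $1-N^{-31}$,
\begin{equation}\label{tm}
x_{\max}\le A\log n,\qquad\sum_k\eta_ke^{\theta x_k}\le Mn .
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $q\ge2$ be an integer. Coagulations contribute to $LM_q$ at most $C\sum_{j=1}^{q-1}M_jM_{q-j}\le CM_1M_{q-1}$, by H\"older's inequality. Splits never increase $M_q$, and the balanced ones contribute at most $C-cM_{q+p}$. Since $M_{q-1}\le\eps M_{q+p}+C_\eps M_1$, another use of H\"older's inequality gives
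\begin{equation}\label{mom}
LM_q\le C_q-c_qM_q^{1+p/(q-1)} .
\end{equation}
By Jensen's inequality, $\E M_q$ is bounded for $t\ge1$, uniformly in the initial state. Also $LM_0\le C(M_0+M_q)-cM_0^2$ for $q\ge p$. This proves (a).

In case (b), initially $M_q\le(M_*n)^{q/20}$ for $q\ge20$. By \eqref{mom}, $M_q-C_qt$ is a supermartingale. Taking $q$ large, we find that $x_{\max}\le n^{1/10}$ throughout $[0,\log^2n]$, except with probability $N^{-40}$.

{\bf Step 2.} Let $\eps$ be a small constant, $M'$ a large one, and $\theta_0=\min(1/10,1/M')$. Put
\[
\omega(x)=\exp\big(\theta_t\min(x,\log n)\big),\qquad\theta_t=\min\big(\theta_0,\ \eps t(\log n)^{-(1-p)_+}\big).
\]
Denote by $X,V,T$ the sums $n^{-1}\sum\eta_kx_k^q\omega(x_k)$ with $q=1,\,2,\,2+p$ respectively, and let $W=M_0+V$. Suppose that $W\le2M'$ and $x_{\max}\le n^{1/10}$. In this step the constants $c,C$ do not depend on $M'$.

From $x\omega\le ex+\theta_0x^2\omega$ we get $X\le C$. A coagulation of groups of scaled sizes $x,y$ increases $nV$ by at most
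\[
x^2\omega(x)(\omega(y)-1)+y^2\omega(y)(\omega(x)-1)+2xy\,\omega(x)\omega(y),
\]
and $\omega(y)-1\le\theta_0y\omega(y)$. So coagulations raise $V$ at mean speed at most $C(\theta_0XV+X^2)\le C$. They lower $M_0$ at speed at least $cM_0^2-CM_0$.

A split into $x,y$ decreases $nV$ by at least $2xy\,\omega(x+y)$. So splits lower $V$ at speed at least $cT-C$. They raise $M_0$ at speed at most $CM_p\le\eps T+C_\eps M_0$. Finally, $\partial_tV\le\eps(T+C)$ and $V\le T+C$.

All jumps of $M_0$ and $V$ are $O(n^{-7/10})$, and $e^{y-z}-1\le2y-z/2$ for $y,z\in[0,1]$. Therefore
\[
(\partial_t+L)e^{\sqrt nW}\le\sqrt n\,e^{\sqrt nW}(C-cW)\le C\sqrt n\,e^{\sqrt nM'},
\]
provided that $M'\ge C/c$. Take also $M'\ge2M_*$, so that initially $W\le M'$. Let $\tau$ be the first time when $W>2M'$ or $x_{\max}>n^{1/10}$. Optional stopping and Step 1 give $\PP(\tau\le\log^2n)\le2N^{-40}$.

{\bf Step 3.} From time $\theta_0\eps^{-1}(\log n)^{(1-p)_+}$ on, we have $\theta_t=\theta_0$. Before $\tau$ we also have $n^{-1}\sum\eta_k\omega(x_k)\le6M'$. Let $q=\lfloor\theta_0\log n\rfloor$ and $Y=M_q/(2\log n)^q$. For $y\le x$,
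\[
(x+y)^q\le x^q\omega(y)+(2\log n)^q,
\]
because $(1+y/x)^q\le\min(e^{\theta_0y},2^q)$ when $x\ge\log n$. A balanced split removes at least half of $x^q$, and $M_{q+p}\ge M_q^{1+p/q}M_0^{-p/q}$. Hence, before $\tau$,
\[
LY\le C(Y+1)-c(\log n)^pY^{1+p/q}.
\]
By Jensen's inequality, $z(t)=\E(Y;t<\tau)$ obeys the same differential inequality. While $z\ge1$, the function $z^{-p/q}$ grows at speed at least $c(\log n)^{p-1}$. So $z\le1$ after a further time $C(\log n)^{1-p}$. From then on,
\[
\PP(x_{\max}>A\log n,\ t<\tau)\le n(2/A)^q\le N^{-40}
\]
for large $A$. This gives \eqref{tm} with $\theta=\theta_0/A$ and $M=6M'$.
\end{proof}

We call a distribution \emph{tame} if \eqref{tm} fails with probability at most $N^{-30}$. By increasing $A$ and decreasing $\theta$ we may assume that $A\ge20$ and $\theta A\le\gamma/10$. From now on, constants may depend on $A,M,\theta$.

\section{An entropy inequality for mean numbers of groups.}

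Let $S=\{k:x_k\le A\log n\}$ and $\Lambda=\frac\gamma{10}\log n$. Define $\Psi^*(y,z)$ in the same way as $\Psi(y,z)$, but with $\log(y/z)$ truncated to the interval $[-\Lambda,\log^2n]$. It is still homogeneous and at least $(\sqrt y-\sqrt z)^2$.

We call $r:S\to[0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_S\pi_kr_ke^{\theta x_k}\le3M,\qquad\Big|\sum_Sx_k\pi_k(r_k-1)\Big|\le n^{-\gamma/4}\sum_S\pi_k|r_k-1|+n^{-2}.
\end{equation}
In this section $r$ is admissible, so that $\log r_k\le C\log n$. We put
\[
\cH=\sum_S\pi_k\Phi(r_k),\qquad D=\sum_{i+j\in S}w_{ij}\Psi^*(r_ir_j,r_{i+j}).
\]

\begin{lemma}\label{tail}
For all large enough $R$,\quad $\sum_{k\in S,\ x_k>R}\pi_k\Phi(r_k)\le CR^{-p}(D+\cH)$.
\end{lemma}
\begin{proof}
Let $k\in S$, with $x=x_k$ large. There are about $x/(3\delta)$ balanced splits of $k$, and for each of them $\pi_i\pi_j\asymp\pi_k\delta x^{p-1}$. By \eqref{adm}, at most $C\delta^{-1}x^{1-p}e^{-x/3}$ indices $i\in[k/3,2k/3]$ have $r_i>e^x$. So $y=r_ir_j\le e^{2x}$ for at least half of the balanced splits. We claim that for such a split, with $z=r_k$,
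\begin{equation}\label{cases}
\Phi(z)\le C\Psi^*(y,z)+Ce^{\theta x/6}\Phi(y).
\end{equation}
There are three cases.
\begin{itemize}
\item If $y\le4$ and $z\le100$, then $\Phi(z)\le C(\sqrt z-1)^2$, and the triangle inequality applies.
\item If $y>4$ and $z\le e^{\theta x/8}y$, then $\Phi(z)\le Cxe^{\theta x/8}y$ and $y\le C\Phi(y)$.
\item Otherwise $z\ge2y$ and $\log z\le C\log(z/y)$. Since also $\log z\le C\Lambda$, we get $\Phi(z)\le C\Psi^*(y,z)$.
\end{itemize}
Next,
\[
\Phi(r_ir_j)=r_j\Phi(r_i)+r_i\Phi(r_j)+(r_i-1)(r_j-1)\le2(1+r_j)\Phi(r_i)+2(1+r_i)\Phi(r_j).
\]
Multiply \eqref{cases} by $\pi_i\pi_j$ and sum over these splits and over $k$. Using $x\le3\min(x_i,x_j)$, we get
\[
\sum_{k\in S,\ x_k>R}\pi_kx_k^p\Phi(r_k)\le CD+C\cH\sum_S\pi_j(1+r_j)e^{\theta x_j/2}\le C(D+\cH).\qedhere
\]
\end{proof}

\begin{lemma}\label{loc}
For each $\eps>0$ there is $\eps_1>0$ such that the following holds for large $N$. If the set $E=\{k\in S:|r_k-1|>\eps_1\}$ has $\pi(E)\le\eps_1$, then $(\kappa-\eps)\cH\le D+n^{-3}$.
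\end{lemma}
\begin{proof}
We may assume that $D\le\kappa\cH$. We choose, in this order, $R$ large, $\tau$ small, $\eps_1<\tau$ small and $N$ large. We write $\eps'$ for any quantity that these choices make arbitrarily small. Let
\[
U=\{k:x_k\le R,\ |r_k-1|\le\tau\},\qquad V=\{k:x_k\le R,\ |r_k-1|>\tau\}\subset E,
\]
and let $\cH_U,\cH_V$ be the corresponding parts of $\cH$. By Lemma \ref{tail}, the part of $\cH$ with $x_k>R/2$ is at most $\eps'\cH$.

{\bf Step 1.} Consider the terms of $D$ with $i\in V$ and $j,i+j\in S\setminus E$, together with their mirror images. We have $\Psi^*(r_i,1)\ge\Phi(r_i)$, so in these terms $\Psi^*(r_ir_j,r_{i+j})\ge(1-\eps')\Phi(r_i)$. By Lemma \ref{dom} with $g=1_E$, the excluded values of $j$ have $\pi$-measure at most $\eps'$. So these terms contribute at least $(\chi_*-\eps')\cH_V$.

{\bf Step 2.} Let $v=(r-1)1_U$. Then $2(1-\eps')\cH_U\le\|v\|^2\le C\cH$. Consider the terms with $i,j,i+j\in U$, which were not used in Step 1. For them
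\[
\Psi^*(r_ir_j,r_{i+j})\ge(v_{i+j}-v_i-v_j)^2-C\tau(v_i^2+v_j^2+v_{i+j}^2).
\]
The last term sums to at most $C\tau(1+R^p)\|v\|^2\le\eps'\cH$.

To obtain all of $\cQ(v)$ we must add the triples not contained in $U$. Each of them contributes at most $3w_{ij}(v_i^2+v_j^2+v_{i+j}^2)$. Those with a member in $V$ give at most $\eps'\|v\|^2$, by Lemma \ref{dom} and $\pi(E)\le\eps_1$. In the others $x_{i+j}>R$, so $v_{i+j}=0$ and $\max(x_i,x_j)>R/2$. They give at most
\[
C\sum_{x_i>R/2}\pi_iv_i^2+C\pi(x>R/2)\|v\|^2\le\eps'\cH .
\]
Thus the terms of Step 2 contribute at least
\[
\cQ(v)-\eps'\cH\ \ge\ \lambda\|v\|^2-C\langle v,x\rangle^2-\eps'\cH .
\]

{\bf Step 3.} It remains to show that $\langle v,x\rangle^2\le\eps'\cH+Cn^{-4}$. For $B\subset S$ and $g\ge0$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_Bg_k\pi_k|r_k-1|\Big)^2\le2\cH\sum_Bg_k^2\pi_k(1+r_k).
\]
Together with \eqref{adm}, this bounds the square of $\sum_Sx_k\pi_k(r_k-1)$ by $\eps'\cH+Cn^{-4}$. It also bounds by $\eps'\cH$ the squares of the sums over $\{x_k>R\}$ and over $V\cap\{r_k\le\eps_1^{-1/2}\}$. On the rest of $V$ we have $\sum\pi_kr_k\le\min(3M,\,C\cH/|\log\eps_1|)$, which gives the same bound.

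Adding Steps 1 and 2, we obtain $D\ge\chi_*\cH_V+2\lambda\cH_U-\eps'\cH-Cn^{-4}$.
\end{proof}

\begin{lemma}\label{glob}
For every admissible $r$,\quad $\cH\le C(D+n^{-3})$.
\end{lemma}
\begin{proof}
{\bf Step 1.} We show that $\cH\le C(D+1)$. By Lemma \ref{tail} it suffices to bound the part of $\cH$ with $x_i\le R$, for a fixed $R$. By \eqref{adm}, there is a fixed window $B=\{j:\tau_0\le x_j\le1/\tau_0\}$ with $\sum_B\pi_jr_j\ge c$. For $x_i\le R$ we have $\sum_{j\in B}\pi_jr_{i+j}\le C$. So, for a large constant $C'$, the indices $j\in B$ with $r_{i+j}\le C'r_j$ satisfy $\sum\pi_jr_j\ge c/2$. For these $j$, and $r_i$ larger than a constant, $\Psi^*(r_ir_j,r_{i+j})\ge\frac14r_ir_j\log r_i$. Summing over $i$ and $j$ gives the claim.

{\bf Step 2.} We show that if $D\to0$ along a sequence $N\to\infty$, then $r\to1$ in $\pi$-measure. Take a Lipschitz function $\varphi\ge1_{[\tau_0,1/\tau_0]}$ with compact support in $(0,\infty)$, and put
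\[
\bar r(y)=\sum_l\varphi(x_l-y)r_l\Big/\sum_l\varphi(x_l)r_l .
\]
These functions are uniformly bounded and Lipschitz on bounded sets. For $x_i,x_j$ restricted to a compact subset of $(0,\infty)$, the Cauchy--Schwarz inequality gives $\sum_{i,j}\delta^2|r_ir_j-r_{i+j}|\le C\sqrt D$. Hence $\sum_i\delta|r_i-\bar r(x_i)|\to0$ on such sets.

It follows that any locally uniform limit of $\bar r$ satisfies $\bar r(y+z)=\bar r(y)\bar r(z)$ on $(0,\infty)^2$. The limit does not vanish on the window, so it equals $e^{\alpha y}$. By \eqref{adm}, $\sum_Sx_k\pi_k(r_k-1)\to0$, and the terms with very small or very large $x_k$ contribute uniformly little. This forces $\alpha=0$.

By Step 2 there is $\eps_0>0$ such that Lemma \ref{loc} applies whenever $D\le\eps_0$ and $N$ is large. Since $\kappa\ge c$, this proves the lemma in that case. If $D>\eps_0$, use Step 1.
\end{proof}

\section{An entropy inequality on the set of partitions.}

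We return to the notation of Section 3. The results of Section 5 will be applied to $f$ as long as about $n^\gamma$ or more groups are hidden. The last groups are handled by a path argument, for which a crude constant is enough.

\begin{lemma}\label{last}
There is $C_0$, depending only on the constants in \eqref{ass}, with the following property. Let $K=n^\gamma$, $H\le K^3$ and $G=d\rho_\zeta/d\mu_\zeta$. Then
\[
\E\Var_{\mu_\zeta}\sqrt G\le CK^{-3}+K^{C_0}I/n .
\]
\end{lemma}
\begin{proof}
List the groups of $\xi$ in uniformly random order. Under $\Pi_u$, a list $(i_1,\dots,i_l)$ has probability $e^{-K}(K^l/l!)\prod\pi_{i_a}$. Let $\bar x=\sum\pi_kx_k$. Call the list \emph{typical} if $P_u(|\xi|)\ge\delta K^{-B}$, $|l-K|\le B\sqrt{K\log K}$ and, for all $a\le l$,
\[
K^{-B}\le x_{i_a}\le B\log K,\qquad|x_{i_1}+\dots+x_{i_a}-a\bar x|\le B\sqrt{K\log K}.
\]
For a large constant $B$, atypical lists have $\Pi_u$-probability at most $K^{-3}$. For the first condition this holds because $|\xi|\le CK/\delta$ except with exponentially small probability. For the others it follows from the bounds on $\pi$ and Bernstein's inequality.

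By \eqref{r2} and Pinsker's inequality, the law $\rho^u$ of $\xi$ is within $K^2/\sqrt n\le K^{-3}$ of $\Pi_u$ in total variation. The same then holds for $\E\mu_\zeta$, since $\mu_\zeta$ is $\Pi_u$ conditioned on the mass. Write
\[
2\Var_{\mu_\zeta}\sqrt G=\E_{\mu_\zeta\otimes\mu_\zeta}\big(\sqrt{G(\xi)}-\sqrt{G(\xi')}\big)^2 .
\]
Pairs with an atypical member contribute at most $2\rho_\zeta(\text{atypical})+2\mu_\zeta(\text{atypical})$. The mean of this quantity is $O(K^{-3})$.

We join two typical lists $(i_1,\dots,i_l)$ and $(j_1,\dots,j_{l'})$ of mass $m$ through lists of the form
\[
\sigma=(j_1,\dots,j_b,\ z,\ i_{a+1},\dots,i_l),\qquad z=i_1+\dots+i_a-j_1-\dots-j_b .
\]
Start from $a=1$, $b=0$. If $b\le l'-2$ and $\delta(z-j_{b+1})\ge K^{-B}$, split $j_{b+1}$ off $z$. Otherwise merge $i_{a+1}$ into $z$. When $a=l$ and $b\le l'-2$, we have $z-j_{b+1}\ge j_{l'}$, so the split is allowed. The path therefore reaches the second list, at $a=l$, $b=l'-1$, in at most $3K$ steps.

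Along the path $K^{-B}\le\delta z\le3B\log K$. Hence $\pi_z\ge\delta K^{-C}$ and $|a-b|\le C\sqrt{K\log K}$. The length of $\sigma$ is thus within $C\sqrt{K\log K}$ of $K$, and its Poisson probability is at least $K^{-C}$. Writing $\pi(\sigma)$ for the product of $\pi$ over the entries of $\sigma$, we get
\[
\mu_\zeta(\sigma)\ge K^{-C}\pi(\sigma)/P_u(m).
\]
Now fix $\sigma,a,b,l'$. These data determine the sums $i_1+\dots+i_a$ and $j_{b+1}+\dots+j_{l'}$. So $i_1$ and $j_{l'}$ are determined by the other entries, and $\pi_{i_1},\pi_{j_{l'}}\le\delta K^C$. Summing over the other entries, the pairs routed through $\sigma$ have total weight at most
\[
\frac{(\delta K^C)^2\,\pi(\sigma)}{\pi_z\,P_u(m)^2}\le K^{C'}\mu_\zeta(\sigma).
\]
By the Cauchy--Schwarz inequality along paths, typical pairs contribute at most
\[
K^{C''}\,\E_{\mu_\zeta}\sum_{\text{pairs of groups of }\xi}\big(\sqrt{G(\xi\text{ with the pair merged})}-\sqrt{G(\xi)}\big)^2 .
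\]
Averaged over $\zeta$, the last expectation is at most
\[
CK^2\sum_{i,j}w_{ij}\E_\Pi\big(\sqrt{F(\eta+e_i+e_j)}-\sqrt{F(\eta+e_{i+j})}\big)^2\le CK^2I/n.\qedhere
\]
\end{proof}

We now fix $\gamma=\min(1/10,1/(C_0+4))$.

\begin{theorem}[The entropy inequality]\label{ent}
Uniformly over strictly positive tame distributions $\rho$,
\[
H\le CI+o(1).
\]
If in addition $\rho\le e^{n/\log n}\mu$, then for each fixed $\eps>0$,
\[
(\kappa-\eps)H\le I+o(1).
\]
\end{theorem}
\begin{proof}
Let $K_0=n^\gamma$ and $s_0=1-K_0/n$. By the chain rule, $H=H_1+H_2$, where $H_1=H(\rho^{s_0}|\mu^{s_0})$ and $H_2=\E H(\rho_\zeta|\mu_\zeta)$ is taken at $s=s_0$.

{\bf Step 1.} Fix $s\le s_0$. Call $\xi$ \emph{good} if its sizes lie in $S$ and
\[
\sum\xi_ke^{\theta x_k}\le2MK,\qquad\delta\big||\xi|-uN\big|\le K^{2/3}.
\]
On $S$ we have $e^{\theta x_k}\le K^{1/10}$. So Bernstein's inequality, applied given $\eta$, shows that $\xi$ is good with probability at least $1-2N^{-30}$. Call $\zeta$ good if $\rho_\zeta(\xi\text{ is not good})\le N^{-10}$. This fails with probability at most $2N^{-20}$.

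Every $\xi$ of mass at most $N$ has $\Pi_u(\xi)\ge e^{-CN\log N}$. Since $f_k/g_k$ is a ratio of conditional means of $\xi_k$, we get $\Phi(f_k|g_k)\le N^2f_k+g_k$. Both $\sum\pi_kf_k$ and $\sum\pi_kg_k$ are at most $N$. So any set of $\zeta$ of probability $O(N^{-20})$ contributes $o(1)$ to the right side of \eqref{r1}.

Let $\zeta$ be good. Choose $\vartheta$ with $\sum k\pi_ke^{-\vartheta k}=m/K$. Then $|\vartheta|\le C\delta K^{-1/3}$. Lemma \ref{llt}, with $\pi_k'=\pi_ke^{-\vartheta k}$, gives
\[
g_k=e^{-\vartheta k}(1+\beta_k),\qquad|\beta_k|\le C(1+x_k^2)/K .
\]
Put $r_k=f_ke^{\vartheta k}$ on $S$, where $|\vartheta k|\le CK^{-1/3}\log n$. We have $\sum_kx_k\pi_k(f_k-e^{-\vartheta k})=0$, and the terms with $k\notin S$ contribute $O(n^{-5})$ to this sum. Hence $r$ is admissible.

For $k\in S$, Young's inequality $y(r-1)\le\Phi(r)+e^y-1-y$ gives
\[
\Phi(r_k|1+\beta_k)\le(1+1/\log n)\Phi(r_k)+C\beta_k^2\log n .
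\]
Using the crude bound above for $k\notin S$, we obtain
\begin{equation}\label{e1}
\sum_k\pi_k\Phi(f_k|g_k)\le(1+o(1))\cH(r)+CK^{-2}\log^5n .
\end{equation}

{\bf Step 2.} We claim that, uniformly in $y,y',z\ge0$,
\begin{equation}\label{rob}
\Psi^*(y,z)\le(1+o(1))\Psi(y',z)+e^{3\Lambda}(\sqrt{y'}-\sqrt y)^2 .
\end{equation}
If $|\sqrt{y'}-\sqrt y|\ge e^{-\Lambda}|\sqrt y-\sqrt z|$, this follows from $\Psi^*(y,z)\le C\log^2n\,(\sqrt y-\sqrt z)^2$. Suppose the opposite. The case $z=0$ is trivial, so by homogeneity take $z=1$. If $y\ge e^{-\Lambda}$, then $|\sqrt{y'/y}-1|\le e^{-\Lambda/2}\min(1,|\log y|)$, so $\Psi(y',1)=(1+o(1))\Psi(y,1)$. If $y<e^{-\Lambda}$, then $y'\le4e^{-\Lambda}$, so $\Psi(y',1)\ge(1-o(1))\Lambda$, while $\Psi^*(y,1)\le\Lambda$. This proves \eqref{rob}.

Apply \eqref{rob} with $y=f_if_j$, $y'=f_{ij}$ and $z=f_{i+j}$. By homogeneity, \eqref{r2} and \eqref{r3},
\begin{equation}\label{e2}
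n\,\E\big(D(r);\zeta\text{ good}\big)\le(1+o(1))I+Ce^{3\Lambda}J'(s).
\end{equation}
The error terms in \eqref{e1} and \eqref{e2} are small after integration in $s$:
\[
n\int_0^{s_0}K^{-2}\log^5n\,ds\le\frac{\log^5n}{K_0},\qquad e^{3\Lambda}\int_0^{s_0}J'\le\frac{e^{3\Lambda}(H+C\log n)}{K_0}=o(H+1).
\]
So \eqref{r1} and Lemma \ref{glob} give $H_1\le CI+o(H+1)$.

Suppose now that $\rho\le e^{n/\log n}\mu$. We have $F_s(\zeta)\ge e^{-\sqrt n}$ except with probability $e^{-\sqrt n}$. Outside this exception, and for $u\ge\eps$, \eqref{r4} gives $\sum\pi_k\Phi(f_k)=o(1)$, so Lemma \ref{loc} applies to $r$. Using Lemma \ref{glob} only for $u<\eps$, we get
\[
H_1\le\big((\kappa-\eps)^{-1}+C\eps+o(1)\big)I+o(H+1).
\]

{\bf Step 3.} We show that $H_2=o(I+1)$, which completes the proof because $\eps$ is arbitrary. We have $H_2=\E\,\E_{\mu_\zeta}\Phi(G)$ and $G(\xi)\le1/\Pi_u(\xi)$. So $\log G\le CK_0\log n$ for good $\xi$, and $\log G\le N^2$ always. Since $\E_{\mu_\zeta}(\sqrt G-1)^2\le2\Var_{\mu_\zeta}\sqrt G$,
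\[
H_2\le CK_0\log n\;\E\Var_{\mu_\zeta}\sqrt G+o(1).
\]
The variance is at most $1$, so $H_2\le CK_0\log n$. If $I\ge K_0^2$, this is $o(I)$. If $I<K_0^2$, then Step 2 gives $H\le CK_0^2$. In that case Lemma \ref{last} and the choice of $\gamma$ give $H_2=o(1)$.
\end{proof}

\section{The cutoff theorem.}

Let $\rho_t$ be the law of the process with generator $L$, and $H(t)=H(\rho_t|\mu)$. The law $\rho_t$ is strictly positive for $t>0$. A bound of the form $\rho_t\le b\mu$ persists at all later times.

\begin{proposition}\label{up}
For every $\eps>0$,\quad $d_N\big((1+\eps)\log n/(n\kappa)\big)\to0$.
\end{proposition}
\begin{proof}
By Lemma \ref{tame}(a), we may start from a state with $M_0+M_{20}\le M_*$, at a cost $C/M_*$ in total variation. Then $\rho_t$ is tame on $[T_N,\log^2n]$. A configuration satisfying \eqref{tm} has $\mu(\eta)\ge e^{-Cn\log n}$, so $H(T_N)\le Cn\log n$. By the first part of Theorem \ref{ent}, $H(T')\le n/\log^3n$ at a time $T'=T_N+C\log\log n=o(\log n)$.

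We have $\E_\rho\log^+(d\rho/d\mu)\le H+1$. So the event $\{d\rho_{T'}/d\mu\le\frac12e^{n/\log n}\}$ has $\rho_{T'}$-probability $1-o(1)$. Condition on this event and continue the process. The new laws are within $o(1)$ of $\rho_t$. They are at most $2\rho_t$, hence tame, and they are at most $e^{n/\log n}\mu$. By the second part of Theorem \ref{ent}, their entropy at time $T'+t$ is at most $ne^{-(\kappa-\eps')t}+o(1)$, for any fixed $\eps'>0$. Apply Pinsker's inequality and let $M_*\to\infty$.
\end{proof}

For the lower bounds we use initial laws of the following kind. Let $\Pi'$ be a Poisson law with means $n\pi_k'$ and mean mass $N$, where $\pi'$ is as in Lemma \ref{llt}. Let $\mathcal E$ be an event with $\Pi'(\mathcal E^c)=o(\delta/\sqrt n)$. By that lemma,
\begin{equation}\label{init}
\rho_0=\Pi'(\,\cdot\mid\mathcal E\cap\Omega_N)\quad\text{satisfies}\quad\frac{d\rho_0}{d\mu}\le C\sup_{\mathcal E}\frac{d\Pi'}{d\Pi}.
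\end{equation}
In both applications this is at most $e^{n/\log n}$. Events of exponentially small $\Pi$-probability, such as $\{\nu>2n\}$, then have $\rho_t$-probability at most $e^{-cn}$ at every time.

\begin{proposition}\label{low1}
For every $\eps\in(0,1)$,\quad $d_N\big((1-\eps)\log n/(n\chi_1)\big)\to1$.
\end{proposition}
\begin{proof}
Let $y=n/\log^3n$. In \eqref{init} take $\pi_k'=(1-y/N)\pi_k+(y/n)1_{k=1}$ and $\mathcal E=\{y/2\le\eta_1\le2y\}$. On $\mathcal E$ we have $d\Pi'/d\Pi\le e^{Cy\log n}$, as required.

Each singleton merges at rate at most $\hat\chi=n^{-1}\sum\psi(1,j)\eta_j$, and splits do not decrease $\eta_1$. Hence $\varphi=1/(\eta_1+2)$ satisfies $L\varphi\le\hat\chi\varphi$. For fixed $\eps'>0$ we have $\hat\chi\le\chi_1+\eps'$ except with probability $e^{-cn}$. Therefore
\[
\E_{\rho_t}\varphi\le Cy^{-1}e^{(\chi_1+\eps')t}.
\]
For small $\eps'$, this shows that $\eta_1\to\infty$ in probability at $t=(1-\eps)\log n/\chi_1$. On the other hand, $\E_\mu\eta_1=n\pi_1P_1(N-1)/P_1(N)\le C$.
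\end{proof}

\begin{proposition}\label{low2}
Along any sequence of $N$ for which $2\lambda\le\chi_*$, and for every $\eps\in(0,1/3)$,
\[
d_N\big((1-3\eps)\log n/(2n\lambda)\big)\to1 .
\]
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $S_0=\{k:x_k\le20\log n\}$. Keep in $\cQ$ only the terms with $i+j\in S_0$. Let $\lambda_0$ be the resulting minimum in \eqref{lam} over functions supported on $S_0$, and let $h$ be a minimizer. By Lemma \ref{gap}, a near-minimizer for $\lambda$ has norm $o(1)$ outside $S_0$. Hence $0\le\lambda_0\le\lambda+o(1)$. For $k\in S_0$,
\[
(\chi_k^0+\phi_k-\lambda_0)h_k=\sum_{j:\,k+j\in S_0}\psi(k,j)\pi_j(h_{k+j}-h_j)+\frac1{\pi_k}\sum_{i+j=k}w_{ij}(h_i+h_j),
\]
where $\chi^0_k$ is $\chi_k$ restricted to $k+j\in S_0$.

Let $B=\max|h_k|/(1+x_k^2)$, attained at $k$. The right side above is at most
\[
CB(1+x_k^2)+B\phi_k\big(2+(1-c)x_k^2\big)
\]
in absolute value. Hence $\phi_k(cx_k^2-1)\le C(1+x_k^2)$, so $x_k$ is bounded. Then $\chi_k^0-\lambda_0\ge\chi_*/3$, and Lemma \ref{dom} with $g=|h|/B$ gives $B\le B/2+C$. Thus $\max|h_k|\le C\log^2n$.

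For any $k$, the rate of those splits of $k$ in which some piece lies in $S_0$ is at most $C\log^pn$. So the remainder $h'=\cL h+\lambda_0h$, formed with the full operator $\cL$, satisfies $\sup|h'|\le\log^Cn$. For $x_k\le10\log n$ it involves only partners with $x_j>10\log n$. Hence $\|h'\|\le n^{-2}$.

{\bf Step 2.} Let $\bar\eta=\eta-n\pi$ and $Z=\sum h_k\bar\eta_k$. Substituting $\eta=n\pi+\bar\eta$ in the generator gives
\[
LZ+\lambda_0Z=R:=\sum_kh'_k\bar\eta_k+\frac1{2n}\sum_{i,j}\psi(i,j)b_{ij}\big(\bar\eta_i\bar\eta_j-1_{i=j}\eta_i\big).
\]
We claim that
\begin{equation}\label{expR}
\E_\Pi\exp\big(|R|1_{\nu\le2n}/\log^{C}n\big)\le C .
\end{equation}
For the linear term this follows from the bounds on $h'$ and the Poisson Laplace transform. For the quadratic term, recall that given $\nu$, the sizes $X_a$ are independent with law $\pi$. Writing $\bar\eta=(\eta-\nu\pi)+(\nu-n)\pi$ turns this term into
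\[
\frac1n\sum_{a\ne a'}\varphi_2(X_a,X_{a'})+\frac{\nu-n}n\sum_a\varphi_1(X_a)+O(\log^2n)\frac{(\nu-n)^2+\nu}n .
\]
Here $\varphi_1$ and the symmetric kernel $\varphi_2$ are $O(\log^2n)$ and have mean zero in each variable. The last two terms are handled by the Hoeffding and Poisson tail bounds. For the first we use the inequality of Arcones and Gin\'e \cite[Proposition 2.3]{ag}: if such a kernel is bounded by $1$, then for $l$ i.i.d.\ variables $\PP(|\sum_{a\ne a'}\varphi_2(X_a,X_{a'})|>lz)\le Ce^{-cz}$, with absolute constants. This proves \eqref{expR}.

If $\rho_0\le e^{n/\log n}\mu$, then \eqref{expR} and the variational formula for entropy give
\begin{equation}\label{R}
\E_{\rho_t}|R|\le n^{o(1)}(H(t)+1).
\end{equation}

{\bf Step 3.} In \eqref{init} take $\pi'=\pi(1+n^{-\eps}h)$. The mean mass is $N$ because $h\perp x$. Under $\Pi'$, the mean of $Z$ is $n^{1-\eps}$, and the mean of $\log(d\Pi'/d\Pi)$ is at most $n^{1-2\eps}$. Let $\mathcal E$ be the event
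\[
Z\ge\tfrac12n^{1-\eps},\qquad\log\frac{d\Pi'}{d\Pi}\le2n^{1-2\eps},\qquad M_0+M_{20}\le M_*,
\]
with $M_*$ a large constant. By Chebyshev's inequality with high moments, $\Pi'(\mathcal E^c)$ is smaller than any power of $n$. Thus $\rho_0\le e^{n/\log n}\mu$ and $H(0)\le3n^{1-2\eps}$.

Here $\kappa=2\lambda\ge\lambda_0+c$, and $T_N=o(\log n)$. So Lemma \ref{tame} and Theorem \ref{ent} give
\[
H(t)\le n^{1-2\eps+o(1)}e^{-\lambda_0t}+1,\qquad t\le\log^2n .
\]
The jumps of $Z$ are $O(\log^2n)$, and their mean rate is at most $n^{1+o(1)}$. Variation of constants, \eqref{R} and the $L^2$ bound for the martingale part give
\[
\E\big|Z(t)-e^{-\lambda_0t}Z(0)\big|\le n^{1-2\eps+o(1)}e^{-\lambda_0t}+n^{1/2+o(1)} .
\]
At $t=(1-3\eps)\log n/(2\lambda)$ we have $n^{1-\eps}e^{-\lambda_0t}\ge n^{1/2+\eps/2-o(1)}$. Hence $Z(t)\ge n^{1/2+\eps/3}$ with probability tending to $1$. On the other hand, $\mu(|Z|>\sqrt n\log n)\to0$, by Bernstein's inequality and $\mu\le n^C\Pi$.
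\end{proof}

We can now state the main result.

\begin{theorem}[Mixing time and cutoff]\label{main}
Assume \eqref{ass}.

{\rm(i)} There are constants $c,C$ such that $d_N(cN^{-p/(p+1)}\log N)\to1$ and $d_N(CN^{-p/(p+1)}\log N)\to0$.

{\rm(ii)} Suppose that $\psi(i,j)\ge\psi(1,j)$ for all $i,j$ or, more generally, that $\chi_1/\chi_*\to1$. Put
\[
t_N=\frac{\log n}{n\min(2\lambda,\chi_*)} .
\]
Then, for every $\eps\in(0,1)$,
\[
d_N\big((1-\eps)t_N\big)\to1,\qquad d_N\big((1+\eps)t_N\big)\to0,\qquad N\to\infty .
\]
The same conclusion holds, with no condition on $\chi_1$, if $2\lambda\le\chi_*$ for all large $N$.
\end{theorem}
\begin{proof}
Part (i) follows from Propositions \ref{up} and \ref{low1}, since $\kappa\asymp\chi_1\asymp1$. In part (ii), the upper bound is Proposition \ref{up}. For the lower bound, use Proposition \ref{low2} for those $N$ with $2\lambda\le\chi_*$, and Proposition \ref{low1} for the others.
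\end{proof}

The two terms in $t_N$ have a simple meaning. An excess of $n$ singletons decays like $ne^{-\chi_1t}$. It stays visible until it is of order $1$, because the equilibrium has only $O(1)$ singletons. A smooth distortion of the size profile decays like $ne^{-\lambda t}$, and it is hidden by the equilibrium fluctuations once it is of order $\sqrt n$. The theorem says that no other trace of the initial state lasts longer.

\section{Examples and comparison with known results.}

For $p=0$, the CFP with $a_k=1/k$ and $\psi(i,j)=ij$ describes the cycles of the random transposition walk, for which Diaconis and Shahshahani \cite{ds} proved cutoff by means of characters. Cutoff is also known for density dependent chains with a fixed number of species \cite{bbl}, and for Kac's walk on the sphere \cite{jm}. Mixing times of a one-dimensional CFP, in which only neighboring groups interact, were studied in \cite{bt}. None of these results covers our setting. For deterministic kinetic equations, entropy inequalities were proved by Aizenman and Bak \cite{ab} in the case of constant rates, and by Ca\~nizo, Einav and Lods \cite{cel} for the Becker--D\"oring system.

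Several of our tools have known origins. Revealing particles one after another goes back to the martingale method of Lu and Yau \cite{ly}. Chen, Ren and Wang \cite{crw} applied a mean field inequality to conditional laws, obtaining defective logarithmic Sobolev inequalities for diffusions with convex energy; see also \cite{w}. The bound on $\int J'$ is a Poisson form of the pinning lemma \cite{mo}. The time dependent weight in Section 4 is modeled on \cite{acgm}, the path count in Lemma \ref{last} on \cite{js}, and Proposition \ref{low2} on Wilson's method \cite{wi}.

Theorem \ref{main} does not cover unbounded coagulation rates. When neither condition in part (ii) holds, it gives only the order of the mixing time.

\medskip\noindent{\bf Example 1. Constant rates.} Let $a_k=q$ and $\psi\equiv1$. For $q=1$, the equilibrium is that of the forests of linear trees and of the compositions in \cite[Section 5]{eg}. Here $\chi_k=1$, $n\sim\sqrt{qN}$, and $\pi$ is geometric with ratio $z=e^{-\delta}$. We show that $\lambda\ge1$.

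Let $X\sim\pi$ and $\hat h_k=h_1+\dots+h_k$. Expanding the square and summing by parts gives
\[
2\cQ(h)=2\|h\|^2+\frac{1-z}z\Big(2\Var h_X+\E\big[(X-1)h_X^2\big]-2(1-z)\Var\hat h_X\Big).
\]
The middle term in the bracket is the Dirichlet form, evaluated at $\hat h$, of the chain with birth rates $zk$ and death rates $k-1$. Its eigenvalues are $j(1-z)$, $j\ge0$, and its eigenfunctions are the Meixner polynomials. Adding a multiple of $x$ to $h$ does not change $\cQ$, so we may assume that $\E[(X-1)h_X]=0$. Then $\hat h$ is orthogonal to the eigenfunction with $j=1$, and the bracket is nonnegative. Thus $\lambda\ge1$, and cutoff occurs at
\[
t_N\sim\frac{\log N}{2\sqrt{qN}} .
\]

\noindent{\bf Example 2. Power weights.} Let $a_k=qk^{p-1}$ and $\psi\equiv1$. Then
\[
n\sim p^{-1}\big(q\Gamma(p+1)\big)^{1/(p+1)}N^{p/(p+1)},
\]
which is the centering in the central limit theorem of \cite{eg}. Cutoff holds for every $p>0$, at $t_N=\log n/(n\min(2\lambda,1))$.

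Under $\pi$, the variable $x$ converges to the Gamma law with shape $p$. The test function $h=x^2$ gives $\limsup\lambda\le2p(p+1)/(p+2)$, which is less than $1/2$ for $p\le2/5$. For large $p$, take $h=1+1_{x>3p/2}$. In the limit $N\to\infty$, $\cQ(h)$ is exponentially small in $p$, while the squared distance from $h$ to the multiples of $x$ is of order $1/p$. So the slow mode determines the cutoff for small and for large $p$, whereas the singletons determine it for $p=1$.

\medskip\noindent{\bf Example 3. Scale invariant rates.} Let $\psi(i,j)=W(i/(i+j))$, where $W$ is continuous and positive on $[0,1]$, symmetric about $1/2$, and minimal at the endpoints. Then $\chi_1\to W(0)\le\chi_*$. Hence cutoff holds for every parameter function satisfying \eqref{ass}, however irregular.

\begin{thebibliography}{99}
\bibitem{ab} M. Aizenman and T. Bak, Convergence to equilibrium in a system of reacting polymers, Comm. Math. Phys. 65 (1979).
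\bibitem{acgm} R. Alonso, J. Ca\~nizo, I. Gamba and C. Mouhot, A new approach to the creation and propagation of exponential moments in the Boltzmann equation, Comm. Partial Differential Equations 38 (2013).
\bibitem{ag} M. Arcones and E. Gin\'e, Limit theorems for $U$-processes, Ann. Probab. 21 (1993).
\bibitem{bbl} A. Barbour, G. Brightwell and M. Luczak, Convergence to equilibrium for density dependent Markov jump processes, arXiv:2505.12926.
\bibitem{bt} C. Bernardin and F. Toninelli, A one-dimensional coagulation-fragmentation process with a dynamical phase transition, arXiv:1107.3227.
\bibitem{cel} J. Ca\~nizo, A. Einav and B. Lods, Trend to equilibrium for the Becker--D\"oring equations: an analogue of Cercignani's conjecture, Anal. PDE 10 (2017).
\bibitem{crw} F. Chen, Z. Ren and S. Wang, Uniform-in-time propagation of chaos for mean field Langevin dynamics, arXiv:2212.03050.
\bibitem{ds} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, Z. Wahrsch. Verw. Gebiete 57 (1981).
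\bibitem{dgg} R. Durrett, B. Granovsky and S. Gueron, The equilibrium behavior of reversible coagulation-fragmentation processes, J. Theoret. Probab. 12 (1999).
\bibitem{eg} M. Erlihson and B. Granovsky, Reversible coagulation-fragmentation processes and random combinatorial structures: asymptotics for the number of groups, Random Structures Algorithms 25 (2004).
\bibitem{ge} B. Granovsky and M. Erlihson, On time dynamics of coagulation-fragmentation processes, arXiv:0711.0503.
\bibitem{jm} V. Jain and C. Mizgerd, Total variation cutoff for Kac's walk on the sphere, arXiv:2607.13401.
\bibitem{js} M. Jerrum and A. Sinclair, Approximating the permanent, SIAM J. Comput. 18 (1989).
\bibitem{ly} S. Lu and H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, Comm. Math. Phys. 156 (1993).
\bibitem{mo} A. Montanari, Estimating random variables from random sparse observations, European Trans. Telecommun. 19 (2008).
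\bibitem{pr} K. Panagiotou and L. Ramzews, Cluster statistics in expansive combinatorial structures, arXiv:2208.00925.
\bibitem{w} S. Wang, Uniform log-Sobolev inequalities for mean field particles with flat-convex energy, arXiv:2408.03283.
\bibitem{wi} D. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, Ann. Appl. Probab. 14 (2004).
\end{thebibliography}

\end{document}
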